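\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Geodesics of every knot type in hyperbolic knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a hyperbolic knot or link in $S^3$. The simple closed geodesics
of its complement are themselves knots in $S^3$, and we ask which knots and
links arise in this way. The answer, for every $K$, is all of them. More
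generally, if $M$ is any Dehn filling of a cusp of an orientable finite
volume hyperbolic 3-manifold $N$, then every link in $M$ is isotopic to a
disjoint union of simple closed geodesics of $N$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

We study the closed geodesics of a hyperbolic knot complement as knots in
the ambient three-manifold.

Simple closed geodesics in finite volume hyperbolic 3-manifolds are now
known to be plentiful. Adams, Hass and Scott \cite{AHS} found one in every
orientable such manifold, and Kuhlmann \cite{Ku} found infinitely many when
there is a cusp. Recently Luo and Markovi\'c \cite{LM} (closed manifolds)
and Han and Yang \cite{HY} (finite volume) proved that almost all closed
geodesics are simple.

Much less is known about how these curves are knotted. The subject begins
with Sakai \cite{Sa}, who showed that their complements are hyperbolic.
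Miller \cite{Mi} posed the problem of characterising topologically the
simple closed geodesics in the figure-eight knot complement, and exhibited a
variety which are knotted in $S^3$; see also \cite[\S6]{Ad}. Kuhlmann
\cite{Ku} describes the isotopy classes in her infinite family. A basic part
of any characterisation is the question, \emph{which knot and link types in
$S^3$ are represented by closed geodesics of $S^3-K$?} As far as we know,
this has not been answered for any hyperbolic knot $K$.

There is a parallel question for flows. Birman and Williams \cite{BW}
studied the closed orbits of the flow transverse to the fibration of the
figure-eight knot complement, and Ghrist \cite{Gh} proved that these realise
all knots and links. This does not settle the matter for geodesics, even in
that one manifold, because a closed orbit need not be isotopic to the
geodesic in its homotopy class \cite{Mi,PS}. Nor does the template theory of
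\cite{BW,Gh} apply to the geodesic flow, whose phase space has dimension
five. Nevertheless we show that geodesics always realise everything, whether
or not $K$ is fibred, and in any ambient manifold.

\begin{dfn}
A \df{geodesic link} in a hyperbolic 3-manifold $N$ is a finite union of
disjoint simple closed geodesics. If $N$ lies in a 3-manifold $M$, we call
$N$ \df{geodesically universal} in $M$ when every link in $M$ is isotopic,
in $M$, to a geodesic link of $N$.
\end{dfn}

No hyperbolic manifold is geodesically universal in itself, since a closed
geodesic is never null-homotopic. A single Dehn filling removes every
obstruction.

\medskip\noindent
{\bf Main Theorem:} Let $N$ be a complete orientable hyperbolic 3-manifold
of finite volume, and let $M$ be obtained by filling one cusp of $N$ along
any slope.
\begin{enumerate}
\item[(a)] $N$ is geodesically universal in $M$.
\item[(b)] Every oriented link $L\subset N$ is isotopic in $M$ to infinitely
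many oriented geodesic links whose components are homologous in $N$ to the
corresponding components of $L$.
\end{enumerate}
\medskip

A link can be moved off the cores of any further fillings, so the theorem
also holds when several cusps are filled. In particular:

\medskip\noindent
{\bf Corollary:} For every hyperbolic knot or link $K\subset S^3$, all knot
and link types occur as geodesic links in $S^3-K$, with arbitrarily
prescribed linking numbers with the components of $K$.
\medskip

Our geodesics follow cusp-to-cusp geodesics and pass between them by
spiralling deep into the cusp. This is the device of Kuhlmann \cite{Ku}, who
used one cusp-to-cusp geodesic and one spiral. We send many strands through
a long chain of spirals. Each spiral braids the strands heavily, but two
spirals of opposite handedness cancel, and between cancelling pairs we can
insert any single crossing. The idea of using twisting of both signs to
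spell out an arbitrary braid comes from Ghrist's work on templates
\cite{Gh}. To keep geodesics apart we use the fact that an intersection
forces a cross-ratio to be real, as in \cite{CR,HY}.

In \S\ref{sec_back} we fix coordinates and collect the necessary geometry
and braid theory. In \S\ref{sec_family} we construct cusp-to-cusp geodesics
which follow a given link everywhere except in one ball. The braids needed
to fill that ball are computed in \S\ref{sec_blocks}, and the Main Theorem
is proved in \S\ref{sec_main}. We close in \S\ref{sec_conc} with a
consequence for orbifolds and a question.

\section{Background}
\label{sec_back}

Throughout, $N$ and $M$ are as in the Main Theorem, and links are tame.

\subsection{Cusps and fillings}

Write $N=\HH/\Gamma$, with coordinates $(z,h)$, $z=x+iy$, on upper
half-space. Put the filled cusp $C$ at $\infty$. Normalise its stabiliser to
be the lattice $\Lambda=\Z+\Z\lambda$, where $1$ represents the filling
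slope $\mu$ and $\ell=\im\lambda>0$. We only use heights $H\ge1$ for which
$\{h\ge H\}/\Lambda$ embeds in $N$.

The manifold $M$ is obtained by adding a circle $K=\R/\ell\Z$ at $h=\infty$.
This completes $\{h\ge H\}/\Lambda$ to a solid torus $V_H$, which
$y\colon V_H\to K$ fibres by meridian discs. We call $y$ the \df{level}.
Over an interval of levels we have coordinates $(\omega,y)$, with
$\omega=h^{-1}e^{2\pi ix}$, and we use these to orient $M$.

The geodesic from $z_0$ to $z_0+v$ is given, for $0<t<1$, by
\begin{equation}
\label{eq_arc}
h^2=|v|^2t(1-t),\qquad z=z_0+tv=z_0+\frac{h^2}{(1-t)\bar v}.
\end{equation}
If its endpoints have levels $y^-<y^+$, then $y$ increases along it and
\begin{equation}
\label{eq_height}
h^2=m^2(y-y^-)(y^+-y),\qquad m=|v|/\im v .
\end{equation}
When $0<\im v\le\ell$, the part with $h\ge H$ is thus an embedded arc in
$V_H$, spiralling about $K$.

\subsection{Tunnels and itineraries}

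A \df{tunnel} is an oriented complete geodesic $\tau$ of $N$, not
necessarily simple, with both ends running out to $C$. Its reverse is
$\bar\tau$. Its ends are vertical rays, the \df{legs}, lying over an initial
and a terminal \df{foot} in $\C/\Lambda$. The levels of the feet are the
levels of $\tau$. A height $H$ is \df{clear} for a finite set of tunnels if
they meet $V_H$ only in their legs. All large $H$ are clear, and we then
write $\hat\tau$ for the compact arc $\tau-\operatorname{int}V_H$.

Let $a,a'\in\C$ represent the initial and terminal feet. The element of
$\Gamma$ taking the lift which rises from $a'$ to the lift which descends to
$a$ has the form
\begin{equation}
\label{eq_modulus}
z\mapsto a+\frac{c}{z-a'} .
\end{equation}
The \df{modulus} $c\ne0$ does not depend on the representatives or on the
orientation of $\tau$. We call $\tau$ \df{skew} if $c\notin\R$.

An \df{itinerary} is a sequence $\tau_0,v_1,\tau_1,\dots,v_k,\tau_k$, or a
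cyclic sequence of the same kind. Here $\tau_j$ is a tunnel, of modulus
$c_j$, and the \df{displacement} $v_j\in\C$ is congruent mod $\Lambda$ to
the initial foot of $\tau_j$ minus the terminal foot of $\tau_{j-1}$. An
itinerary determines a chain of lifts of the $\tau_j$, as follows. In the
\df{$j$th frame}, which differs from the standard coordinates by an element
of $\Gamma$ and a translation, the lift of $\tau_{j-1}$ rises from $0$ and
that of $\tau_j$ descends to $v_j$. By (\ref{eq_modulus}), successive frames
are related by $z_j=v_j+c_j/z_{j+1}$.

\begin{lem}
\label{lem_shadow}
Fix finitely many tunnels and a clear height $H$. For large $R$, each
itinerary in these tunnels with all $|v_j|\ge R$ determines a geodesic of
$N$, which is closed if the itinerary is cyclic and is a tunnel otherwise.
In the $j$th frame it runs from $\delta_j^-$ to $v_j+\delta_j^+$, where
\begin{equation}
\label{eq_delta}
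\begin{split}
\delta_j^-&=\frac{-c_{j-1}}{v_{j-1}-\delta^-_{j-1}}
 =-\frac{c_{j-1}}{v_{j-1}}+O(R^{-3}),\\
\delta_j^+&=\frac{c_j}{v_{j+1}+\delta^+_{j+1}}
 =\frac{c_j}{v_{j+1}}+O(R^{-3}),
\end{split}
\end{equation}
except that $\delta_1^-=\delta_k^+=0$ in the non-cyclic case. Apart from any
legs, it consists of one \df{excursion} in $V_H$ for each $v_j$, given by
(\ref{eq_arc}), and one \df{passage} outside $V_H$ for each $\tau_j$. The
passage converges smoothly to $\hat\tau_j$ as $R\to\infty$.
\end{lem}

\begin{proof}
For large $R$ the maps $\delta\mapsto c/(\pm v+\delta)$ contract the unit
disc into a disc of radius $O(1/R)$ about $0$. So the recursions have unique
solutions in the unit disc, periodic in the cyclic case. They say precisely
that the stated endpoints are the same two points of $\partial\HH$ in every
frame. Seen from the lift of $\tau_j$, these points converge to the two ends
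of that lift. As $\hat\tau_j$ meets $V_H$ only at its endpoints, and
transversely, the description by passages and excursions follows. In the
cyclic case, the element of $\Gamma$ which shifts the chain by one period
translates the geodesic along itself.
\end{proof}

If $a_0$ is the initial foot of $\tau_0$, the new tunnel has initial foot
\begin{equation}
\label{eq_foot}
a_0+c_0/(v_1+\delta_1^+),
\end{equation}
and its terminal foot is found by reversing the itinerary. When $k=1$,
composing the two maps (\ref{eq_modulus}) shows that its modulus is
$-c_0c_1/v_1^2$.

\subsection{A spine of tunnels}

We use the following theorem of Epstein and Penner \cite{EP}. Given disjoint
horoball neighbourhoods of all the cusps, $N$ decomposes face to face into
finitely many convex ideal polyhedra. The vertices of each lifted polyhedron
are the centres of the horoballs nearest to some point of $\HH$.

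\begin{lem}
\label{lem_spine}
There are disjoint simple tunnels $\gamma_1,\dots,\gamma_g$ such that, for
any clear $H$, every link in $M$ can be isotoped into the union $W$ of $V_H$
and thin tubes about the $\hat\gamma_i$.
\end{lem}

\begin{proof}
Choose disjoint cusp neighbourhoods. All points outside their interiors lie
within some distance $d_0$ of the neighbourhood of $C$. Shrink each of the
other neighbourhoods by the distance $d_0+1$. A shrunken horoball can now be
nearest only to points inside the original one. Hence each polyhedron of the
resulting decomposition has at most one vertex not belonging to $C$.

Let $X$ be the union of the cells whose vertices all belong to $C$, and let
the $\gamma_i$ be its edges. If another cusp is placed at $\infty$, the
cells incident to it fill the region lying vertically above a periodic
surface made of faces of $X$. So the faces of $X$ cut the closure of $M-W$,
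along discs, into balls and copies of $T^2\times[0,\infty)$. Take the graph
dual to these discs, continued out to infinity in the product pieces. A link
can be moved off this graph and then, being compact, pushed into $W$.
\end{proof}

\subsection{Braids, blocks and plats}

Let $Z$ be a 3-ball and $D\subset\partial Z$ a disc. A system of arcs in $Z$
is a \df{braid based on $D$} if some homeomorphism $Z\to D\times[0,1]$
taking $D$ to $D\times0$ makes the arcs vertical.

\begin{lem}
\label{lem_braid}
\emph{(i)} Two braids based on $D$ with the same far endpoints are isotopic
by an isotopy of $Z$ fixing $\partial Z-D$.

\emph{(ii)} Let $Z$ be the part of $V_H$ over an interval. Suppose that
disjoint arcs, transverse to $\partial Z$, start in $D$, have $dy>0$, and
end at levels beyond all levels of $D$. Then they form a braid based on $D$.
\end{lem}

\begin{proof}
(i) Comparing the product structures gives a homeomorphism of $Z$ which
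fixes $\partial Z-D$ and takes one system to the other. Apply the Alexander
trick to $D$ and then to $Z$.

(ii) Choose a level $y^*$ between $D$ and the far endpoints. A partition of
unity gives a vector field tangent to the arcs, with $dy>0$, pointing into
$Z$ along $\partial Z\cap\{y<y^*\}$ and out along $\partial Z\cap\{y>y^*\}$.
Its flow exhibits a braid based on the disc $\partial Z\cap\{y\le y^*\}$,
and this disc may be shrunk to $D$.
\end{proof}

A \df{row} in a disc with $q$ marked points is an embedded arc, up to
isotopy, which starts and ends at marked points and contains them all. The
points are numbered along it in one of the two possible orders. If the
coordinate $x$ separates the marked points in a Euclidean disc, the polygon
joining them in order of $x$ is the \df{$x$-row}; the \df{$y$-row} is
defined likewise.

A \df{block} is a $q$-strand braid in a ball in $M$, running from an entry
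disc to a disjoint exit disc, with a row in each. Identify the ball with
$D^2\times[0,1]$, preserving orientation and making both rows standard. This
gives an element of the braid group, well defined up to full twists, which
we call the \df{word} of the block. Words multiply when blocks are joined
end to end. The word is trivial if the strands lie on a band joining the two
rows and the numberings correspond.

A \df{cap block} has only an entry disc, and contains $q/2$ arcs
simultaneously parallel to the edges $12,34,\dots$ of the entry row. A block
followed by a cap block is a \df{plat}. A plat in a given ball is determined
up to isotopy by its entry row and its word, since full twists are removed
by turning the cap block.

\section{Families of simple tunnels}
\label{sec_family}

\subsection{General position}

If $\im d\ne0$, the numbers $1/(d+n)$, $n\in\R$, are distinct points of a
circle. We combine this with an elementary fact.

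\begin{lem}
\label{lem_circle}
A non-constant complex polynomial is real at only finitely many points of
any circle.
\end{lem}

\begin{proof}
Otherwise its imaginary part vanishes on the whole circle, by analyticity,
and so on the disc inside, by the maximum principle.
\end{proof}

\begin{prop}
\label{prop_supply}
Let $\T$ be a finite set of tunnels, $U,U'\subset K$ non-empty open sets,
and $\eta>0$. There is a simple skew tunnel with $|c|<\eta$, disjoint from
the members of $\T$, with initial level in $U$ and terminal level in $U'$.
\end{prop}

\begin{proof}
We first arrange only the levels. Since $\Gamma\infty$ is dense in $\C$,
some tunnel starts in $U$ and some tunnel ends in $U'$. Join them by a large
displacement and use (\ref{eq_foot}).

Next we arrange disjointness from $\T$. Shrink $U$ and $U'$, and choose an
interval $J$, so that the three are disjoint and contain no level of $\T$.
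Take tunnels $\tau_0$ from $U$ to $J$ and $\tau_1$ from $J$ to $U'$, with
different levels in $J$. Let $d$ be a displacement joining their feet over
$J$, so that $\im d\ne0$, and let $\rho_n$ have itinerary
$\tau_0,d+n,\tau_1$, for a large integer $n$. Fix $H$ clear for
$\T\cup\{\tau_0,\tau_1\}$. The legs and the excursion of $\rho_n$ lie over
$U$, $U'$ and $J$. They are therefore embedded and miss one another and $\T$.

The first passage lifts to a segment of the vertical line over
$z_n=a_0+c_0/(d+n)$, inside a compact set $Q$ independent of $n$. Only
finitely many lifts of members of $\T$ meet $Q$. To meet one of them, $z_n$
must lie on a fixed line, and this happens for at most two $n$. The second
passage is symmetric. So $\rho_n$ misses $\T$ for large $n$.

Finally we repeat the construction, using what has just been proved to
choose $\tau_1$ disjoint from $\tau_0$. The two passages are then disjoint
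for large $n$. If the first meets itself, the vertical line over $z_n$ meets
its image under one of the finitely many $\phi\in\Gamma-\{1\}$ with
$\phi Q\cap Q\neq\emptyset$. Such a $\phi$ is not a translation, so it has
the form (\ref{eq_modulus}). The image has endpoints $a$ and $\phi(z_n)$,
and it can pass over $z_n$ only if $(z_n-a)(z_n-a')/c$ is real. By
Lemma~\ref{lem_circle} this excludes finitely many $n$. The second passage
is again symmetric, so $\rho_n$ is simple for large $n$. Its modulus
$-c_0c_1/(d+n)^2$ tends to zero, and by the same lemma is real only finitely
often.
\end{proof}

\subsection{A normal form for links}

We fix one more tunnel. Choose intervals $U,U'$ with disjoint closures in
one component of $K$ minus the levels of the $\gamma_i$, with $U'$ after
$U$. Let $\rho$ be a simple skew tunnel from $U'$ to $U$, disjoint from the
$\gamma_i$. Translate coordinates so that its terminal foot is $0$, and
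measure levels in $[0,\ell]$. Call its initial foot $p$. There are constants
$b_*,\theta>0$, independent of the choice of $\rho$, such that
\begin{equation}
\label{eq_theta}
b\ge b_*,\qquad \theta\le(\im p)/b\le1-\theta
\end{equation}
whenever $b$ is $\ell$ or a level of some $\gamma_i$. By
Proposition~\ref{prop_supply} we may require that $|c_\rho|<b_*\theta/20$.

Fix $H$ clear for $\rho$ and the $\gamma_i$, and let $W$ be as in
Lemma~\ref{lem_spine}. Let $T$ be a thin tube about $\hat\rho$, let
$D\subset\partial V_H$ be its end disc about $0$, and let $T_0$ be the half
of $T$ adjoining $D$. The level $0$ cuts $D$ into $D_+$, just above level
$0$, and $D_-$, just below level $\ell$.

\begin{dfn}
A system of disjoint arcs in $W$ with ends in $D$ is \df{combed}, of
\df{type} $(k_0,\dots,k_g)$, if it crosses the tube about $\hat\gamma_i$ in
a braid of $k_i$ strands, and meets $V_H$ in arcs of the following kind.
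Each starts in $D_+$, lies in $0<y<\ell$, has $dy>0$, and is transverse to
$\partial V_H$. Exactly $k_0$ of them end in $D_-$, and the others end on
the tubes about the $\hat\gamma_i$.
\end{dfn}

\begin{lem}
\label{lem_combed}
For each link $L\subset M$ there is a type such that, for every combed
system $S$ of that type, $L$ is isotopic to the union of $S$ and a plat in
$T_0$ based on $D$. Each component may be assumed to contain at least two
arcs of the plat.
\end{lem}

\begin{proof}
Consider two combed systems of the same type. Let $Z$ be $V_H$ with a very
thin slab about level $0$ removed. By Lemma~\ref{lem_braid}(ii), both
systems meet $Z$ in braids based on $D_+\cap Z$. An isotopy preserving $Z$
makes them agree in the tubes and on $D_-$, and then
Lemma~\ref{lem_braid}(i) makes them agree everywhere. Their endpoints trace
out a braid in $D$, which can be absorbed in a plat. It therefore suffices
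to find one combed system for which the conclusion holds.

Take a combed system of type $(1,\dots,1)$. The slab meets $Z\cup T_0$ in a
single disc, and $Z$ is a product over $D_+\cap Z$ in which the arcs are
vertical. Hence $W\cup T_0$ shrinks by isotopy onto the union of $T_0$ and
thin 1-handles along the arcs of this system. By Lemma~\ref{lem_spine} we
may put $L$ in that handlebody, crossing the 1-handles in parallel copies of
their cores. These copies form a combed system.

Put $L\cap T_0$ in Morse position for the height in
$T_0\cong D\times[0,1]$, with at least two maxima on each component of $L$.
Pull each minimum down along a descending path missing the rest of $L$, and
push it through a 1-handle. This adds two parallel strands to the handle,
and the minimum reappears as a maximum. When only maxima remain, $L\cap T_0$
is a plat.
\end{proof}

\subsection{Tunnels which follow a link}

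We now realise each type by geodesics.

\begin{prop}
\label{prop_outside}
For each link $L\subset M$ there is a finite set $\A$ of disjoint simple
tunnels with the following properties. Its feet, $q$ in number, have
distinct levels and lie in the interior of a round disc $\Delta$ of radius
less than $\ell/10q$. For every large $H'$, the link $L$ is isotopic to the
union of the arcs $\alpha-\operatorname{int}V_{H'}$, $\alpha\in\A$, and a
plat in $\Delta\times[H',H'+1]$ based on $\Delta\times H'$. The plat does
not depend on $H'$, and each component contains at least two of its arcs.
\end{prop}

\begin{proof}
Take the type given by Lemma~\ref{lem_combed}. Let $\A$ consist of $k_0$
tunnels of the first kind below, and $k_i$ of the second for each $i\ge1$:
\[
\rho,\ v_e,\ \bar\rho\qquad\qquad
\rho,\ v_e,\ \gamma_i,\ -v_{e'},\ \bar\rho .
\]
Each excursion has its own index, and $v_e=a_e+n_e$ with $n_e\in\Z$. In the
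first kind $a_e=\lambda$. In the second, $a_e$ and $a_{e'}$ represent the
initial and terminal feet of $\gamma_i$, with levels in $(0,\ell)$, and we
put $(e')'=e$. Order the indices so that $b_e=\im a_e$ is non-decreasing,
and choose strictly increasing numbers $\beta_e\in[1,2]$. We take
\[
|n_e-R\beta_eb_e|\le\sqrt R,
\]
with $R$ large, and impose further conditions below.

Orient every excursion away from $\rho$. By (\ref{eq_delta}), excursion $e$
lies on the geodesic from $0$ to $w_e$. Here $w_e=v_e$ in the first kind,
and $w_e=v_e-c/v_{e'}$ in the second, where $c$ is the modulus of
$\gamma_i$. Its constant in (\ref{eq_height}) is $m_e=R(\beta_e+o(1))$.

\smallskip
\emph{The legs.} By (\ref{eq_foot}), the feet of $\A$ are the points
$p+c_\rho/w_e$, together with $p-c_\rho/w_e$ for the first kind. Their
levels are
\[
\im p\pm\frac{\im c_\rho}{R\beta_eb_e}+o(1/R),
\]
which are distinct because $\rho$ is skew. The feet lie inside the disc
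$\Delta$ of centre $p$ and radius $\theta/10R$. This radius is less than
$\ell/10q$ for large $R$.

Excursion $e$ crosses the level of $p$ at
\[
x_e=(\im p)\,\frac{\re w_e}{\im w_e}=\theta_en_e+\kappa_e+o(1),
\]
where $\theta_e=(\im p)/b_e$ and $\kappa_e$ is a constant. Call $n_e$
\emph{good} if $\theta_en_e+\kappa_e$ is at distance at least $\theta/2$
from $\re p+\Z$. By (\ref{eq_theta}), one of any two consecutive integers is
good. Along an excursion $|dx/dy|\le R(2+o(1))$. So if excursion $e$ met the
column $\Delta\times[H,\infty)$, then $x_e$ would be within $\theta/5+o(1)$
of $\re p+\Z$. Thus, when every $n_e$ is good, all excursions miss the
column, and hence the legs.

\smallskip
\emph{The remaining intersections.} Two passages can meet only if they
follow the same one of $\rho,\gamma_1,\dots,\gamma_g$, and then their lifts
near a fixed lift of that tunnel must meet. Along $\rho$ these lifts are
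distinct geodesics with the common endpoint $0$, so they are disjoint.

For $e$ of the second kind, let $G_e$ be the geodesic from $-v_e$ to
$-c/v_{e'}$. It is a translate of the one carrying excursion $e$. An
intersection of passages along $\gamma_i$ gives $G_e\cap G_f\ne\emptyset$
for some $e\ne f$. If two excursions $e<f$ meet at level $y$, then
(\ref{eq_height}) gives
\[
(m_f^2-m_e^2)(\im w_f-y)=m_e^2(\im w_e-\im w_f).
\]
The left side is positive. So $b_e=b_f$, both excursions are of the second
kind, and $y=b_e+O(1/R)$. The meeting point is then within bounded
horizontal distance of the far ends of both geodesics. In all cases,
therefore,
\begin{equation}
\label{eq_meet}
G_e\cap(G_f+\xi)\ne\emptyset
\end{equation}
for some $e\ne f$ and some $\xi$ in a bounded, hence finite, subset of
$a_f-a_e+\Z$ which does not depend on $R$.

Condition (\ref{eq_meet}) makes the four endpoints concyclic in
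$\C\cup\infty$, so their cross-ratio is real. This is a polynomial equation
in the $n$'s, and we claim that it does not hold identically for real values
of them. Suppose $f\ne e'$. Fix $G_f$, with distinct endpoints. As $n_{e'}$
varies, $-c/v_{e'}$ moves on a circle. Choose $-v_e$ off this circle and
different from the ends of $G_f+\xi$. Then the four points are concyclic for
at most two values of $n_{e'}$. Suppose instead $f=e'$. The endpoints are
\[
-v_e,\qquad -c/v_{e'},\qquad \xi-v_{e'},\qquad \xi-c/v_e .
\]
Letting $n_{e'}\to\infty$, an identity would make $\xi\zeta-c\zeta^2$ real
for all $\zeta=1/v_e$, contrary to Lemma~\ref{lem_circle}. This proves the
claim.

The product of these finitely many polynomials is non-zero and independent
of $R$. For large $R$, each $n_e$ has more good values than the degree of
the product. So there is a choice of good values at which it does not
vanish, and then the tunnels of $\A$ are simple and disjoint.

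\smallskip
\emph{The plat.} The excursions and the passages along the $\gamma_i$ form a
combed system $S$ of the required type. So $L$ is isotopic to the union of
$S$ and a plat in $T_0$. The ball $T\cup(\Delta\times[H,H'+1])$ meets $S$
only in its endpoints, and we stretch the plat to fill this ball. Up to
height $H'$, the tunnels of $\A$ run through the ball as a braid, vertical
in the column. Since braids are invertible, the plat can be made to begin
with that braid.
\end{proof}

\section{Braids along a chain of tunnels}
\label{sec_blocks}

It remains to build a prescribed plat out of geodesics. We send $q$ strands
together through a sequence of excursions and passages. In each excursion
strand $i$ has a \df{rank} $r_i$, the ranks being a permutation of
$1,\dots,q$, and it winds about $\eps Rr_i$ times around $K$. Here
$\eps=\pm1$, and $R$ is an integer, large compared with all other data.

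\subsection{Excursions}

Place $q$ points on a ray in the $\omega$-disc, numbered from the outside
in. Let $\Phi$ be the pure braid in which the $r$th point makes $r$ positive
turns about the origin.

\begin{lem}
\label{lem_cusp}
Given $q$ and $b_0>0$, there is $\eta\in(0,1/4q^2)$ with the following
property. Fix $H$ and $d\in\C$ with $b_0\le b=\im d<\ell$. Let strand $i$ be
the excursion on the geodesic from $\delta_i$ to $d+\eps Rr_i+\delta_i'$,
where $|\delta'_i|\le\eta/R$. Suppose either that
\begin{enumerate}
\item[(i)] $|\delta_i|\le\eta/R$; or that
\item[(ii)] $\delta_i=z_i+O(1/R)$, where the $z_i$ are fixed points inside
a disc $\Delta$ about $0$ of radius at most $b/2q$, and their levels
strictly decrease with rank.
\end{enumerate}
Let $Z$ be the part of $V_H$ over an interval of $K$ whose interior contains
$[0,b]$ and, in case (ii), the levels of $\Delta$. For large $R$ the strands
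form a block in $Z$ with word $\Phi^{\eps R}$. The rows are the $x$-rows,
except that the entry row in case (ii) is the $y$-row in $\Delta$, and they
are numbered by rank.
\end{lem}

\begin{proof}
We begin with the model $\delta_i=\delta_i'=0$. At level $tb$ the strand of
rank $r$ has
\[
x=t(\re d+\eps Rr),\qquad h=|d+\eps Rr|\sqrt{t(1-t)} .
\]
Here $h$ increases with $r$, so the strands are disjoint, and they form a
braid by Lemma~\ref{lem_braid}. At either end, both $x$ and $y$ order them
by rank.

Put $t_0=R^{-3/2}$ and let $r$ range over the real interval $[1,q]$. The
arcs with $t\le t_0$ and $h\ge H$ sweep out an embedded band. One end of it
is monotone in $y$, and so is the entry row. The other end lies in the
meridian disc at level $t_0b$. It is monotone in $h$ and has $x=o(1)$, so it
is a radial row. In the same way the geodesics from $-\eps Rr$ to $d$ give a
band joining a radial row at level $(1-t_0)b$ to the exit row. Between these
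two levels the strands stay on distinct concentric circles, and the one of
rank $r$ makes $\re d+\eps Rr+o(1)$ turns. Discarding the common rotation,
we obtain $\Phi^{\eps R}$.

In case (i) we reach the model by shrinking the $\delta_i$ and $\delta'_i$
linearly to zero. This preserves the hypotheses. So it is enough to show
that they force the strands to be disjoint, with $x$ ordering them by rank
at both ends. In (\ref{eq_height}) we have $m_i=R(r_i/b+o(1))$, and
\[
(y-y_i^-)(y_i^+-y)=y(b-y)+O(\eta/R).
\]
If strands $i$ and $k$ meet at level $y$, it follows that $|y|$ or $|b-y|$
is $O(\eta/R)$, with constants depending only on $q$, $b_0$ and $\ell$. By
symmetry assume the former. Each strand is then at horizontal distance
$O(\eta)$ from its starting point. For small $\eta$ this is less than $1/4$,
so the two geodesics starting at $\delta_i$ and $\delta_k$ themselves meet
in $\HH$. But in this range (\ref{eq_arc}) gives
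\begin{equation}
\label{eq_x}
x=\re\delta_i+\frac{h^2(1+o(1))}{\eps Rr_i}
\end{equation}
on strand $i$. Since $h\ge1$, $|1/r_i-1/r_k|\ge1/q^2$ and $\eta<1/4q^2$, the
two values of $x$ differ. So the strands are disjoint, and (\ref{eq_x}) at
$h=H$ gives the order of their endpoints.

In case (ii) we first shrink the $\delta'_i$ and the terms $O(1/R)$ to zero,
and then the $z_i$. Let $r_i<r_k$. Throughout we have $y_k^-\le y_i^-$ and
\[
\frac{m_k}{m_i}\ge\frac{q}{q-1}\cdot\frac{2q-1}{2q+1}-o(1),
\]
where the constant on the right exceeds $1$. An intersection at level $y$
would require $y_i^+-y\ge(m_k/m_i)^2(y_k^+-y)$, and so $|b-y|=O(\eta/R)$.
This is excluded as before, and the exit row is also as before. During the
first stage the entry points stay within $O(1/R)$ of the $z_i$. During the
second, strand $k$ is higher than strand $i$ at every level, so it reaches
height $H$ at a smaller level. Hence the entry points stay in $\Delta$ and
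keep their order in $y$.
\end{proof}

\subsection{Passages}

A change of ranks across a tunnel produces crossings.

\begin{lem}
\label{lem_tube}
Let $\tau$ be a simple skew tunnel with $|c|<1/8q^2$, and let $H$ be clear
for it. Suppose that the passage of strand $i$ along $\tau$ is preceded by
the displacement $\eps Rr_i+O(1)$ and followed by $\eps'Rr'_i+O(1)$. For
large $R$ the passages form a block in a tube about $\hat\tau$, whose
$x$-rows are ordered by $r$ and $r'$ respectively.
\begin{enumerate}
\item[(i)] If $r'=r$ and both rows are numbered by rank, the word is
trivial.
\item[(ii)] Given $\eps$, $\eps'$, $r$ and either numbering of the entry
row, one can choose $r'$ and a numbering of the exit row so that the word is
any prescribed generator $\sigma_j^{\pm1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s_i=\eps/r_i$ and $u_i=\eps'/r'_i$. Use coordinates in which $\tau$
descends to $0$. By (\ref{eq_delta}), strand $i$ has endpoints
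$-R/s_i+O(1)$ and $cu_i/R+O(R^{-2})$. Along the passage $h$ stays in a fixed
compact range, and (\ref{eq_arc}) gives
\[
Rz=cu_i-h^2s_i+O(1/R).
\]
As $c\notin\R$, the vectors $-h^2$ and $c$ form a real basis of $\C$ for
every $h$. In this moving basis strand $i$ has the constant coordinates
$(s_i,u_i)$, up to $O(1/R)$. So the strands form a braid.

Measured from the feet of $\tau$, the entry and exit points on
$\partial V_H$ are
\begin{equation}
\label{eq_ends}
(cu_i-H^2s_i)/R\qquad\text{and}\qquad(H^2u_i-cs_i)/R,
\end{equation}
up to $O(R^{-2})$. By the bound on $c$, the coordinate $x$ orders them by
$s$ and by $u$ respectively. The expressions (\ref{eq_ends}) are linear in
$(s_i,u_i)$. Hence the word compares two polygons through the points
$(s_i,u_i)$ of a fixed plane, one taken in order of $s$ and the other in
order of $u$. In case (i) the polygons coincide.

For (ii), let $\pi$ be the transposition $(j\ \,j{+}1)$, and give the $k$th
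strand of the entry row the new rank $\pi(k)$. Changes of the $s_i$ and
$u_i$ which preserve their orders do not affect the word. So, up to the
directions of the axes, we may take the points to be $(k,\pi(k))$. The two
polygons then differ by a half twist about the edge joining points $j$ and
$j+1$, and the word is $\sigma_j$ or $\sigma_j^{-1}$. Using the new ranks
$q+1-\pi(k)$ instead reverses the $u$-axis. This reflects the picture and
gives the other sign.
\end{proof}

\subsection{Caps}

After the last tunnel the strands turn back.

\begin{lem}
\label{lem_caps}
Let $q$ be even, and let the strands enter $\tau$ as in
Lemma~\ref{lem_tube}. Join the pairs $12,34,\dots$ of the entry row by
\df{turns} $\tau,v,\bar\tau$, where each $v$ is an integer with
$|v|\ge R-O(1)$. For large $R$ the passages and turns form a cap block. Its
ball is the union of the tube and the part of $V_H$ over an interval about
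the terminal level of $\tau$, which we assume avoids the entry disc.
\end{lem}

\begin{proof}
The computation of the passages still applies, with $u_i=\pm R/v$. It
carries the entry row to the polygon joining the exit points in order of
$s$. By (\ref{eq_ends}) their levels are $-s_i(\im c)/R+O(R^{-2})$, so this
polygon is the $y$-row.

By (\ref{eq_delta}), the turn joining strands $i$ and $k$ lies on the
geodesic from $-cs_i/R$ to $v-cs_k/R$, up to $O(R^{-2})$. Thus $y$ is
strictly monotone along it. Since the pairs are adjacent in the row,
different turns occupy disjoint intervals of levels. Each turn is an
unknotted arc in its own slab of $V_H$, and is parallel there to the
corresponding edge of the row.
\end{proof}

\section{The Main Theorem}
\label{sec_main}

\subsection{Main Theorem (a)}

Let $L$ be a link in $M$, and take $\A$, $q$ and $\Delta$ from
Proposition~\ref{prop_outside}. Move the origin to the centre of $\Delta$,
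and number the feet $z_1,\dots,z_q$ by decreasing level. Write the word of
the plat, with respect to this $y$-row, as a product of $m$ letters
$\sigma_j^{\pm1}$. Put $n=2m+2$.

\smallskip
\emph{The chain.} Choose disjoint closed intervals $I_1,\dots,I_{n+1}$ of
$K$, with $I_1=[-\ell/10,\ell/2]$. Put $U'_1=(\ell/4,\ell/2)$. For $j\ge2$
choose open intervals $U_j,U'_j\subset I_j$, with $U'_j$ beginning at least
$b_0$ beyond $U_j$, for some $b_0\in(0,\ell/4)$. Let $\eta$ be given by
Lemma~\ref{lem_cusp}. Proposition~\ref{prop_supply} provides simple skew
tunnels $\tau_1,\dots,\tau_n$, disjoint from one another and from $\A$, such
that $\tau_j$ runs from $U'_j$ to $U_{j+1}$ and $|c_j|<\eta/2$.

Fix $H$ clear for all these tunnels and for $\A$. Let $Z_j$ be the part of
$V_H$ over $I_j$, and $T_j$ a thin tube about $\hat\tau_j$. Then
\[
Y=Z_1\cup T_1\cup Z_2\cup\dots\cup T_n\cup Z_{n+1}
\]
is a ball, and it meets the arcs $\hat\alpha$, $\alpha\in\A$, only in their
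endpoints. However the $\tau_j$ are knotted or linked with $\A$, the ball
$Y$ shrinks within itself onto $\Delta\times[H,H+1]$, keeping
$\Delta\times H$ fixed.

\smallskip
\emph{The itineraries.} Let $d_j$ be a displacement over $I_j$ from the
terminal foot of $\tau_{j-1}$ (from $0$, if $j=1$) to the initial foot of
$\tau_j$. Strand $i$ starts at $z_i$ and follows
$v_{i1},\tau_1,\dots,v_{in},\tau_n$, where
\[
v_{i1}=d_1-z_i-Rr_{i1},\qquad v_{ij}=d_j+(-1)^jRr_{ij}\quad(j\ge2).
\]
The ranks are chosen in order, starting from $r_{i1}=i$. For odd $j$ put
$r_{i,j+1}=r_{ij}$. For even $j<n$ choose the $r_{i,j+1}$ by
Lemma~\ref{lem_tube}(ii), so that the word of $T_j$ is letter number $j/2$.
After $\tau_n$, join the strands in pairs as in Lemma~\ref{lem_caps}, with
$v=R$. At their other ends they are joined in pairs by the tunnels of $\A$.
This produces finitely many cyclic itineraries, in which a strand traversed
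backwards has its tunnels reversed and its displacements negated. Let $G$ be
the union of the closed geodesics given by Lemma~\ref{lem_shadow}.

\smallskip
\emph{The link type.} Let $R$ be large. By (\ref{eq_delta}), the excursions
of $G$ in $Z_1$ satisfy Lemma~\ref{lem_cusp}(ii), and those in
$Z_2,\dots,Z_n$ satisfy Lemma~\ref{lem_cusp}(i). For odd $j$, the blocks
$Z_j,T_j,Z_{j+1}$ together have the word
\[
\Phi^{-R}\cdot1\cdot\Phi^{R}=1
\]
when the rows are numbered by rank. The word remains trivial if the
numbering is reversed at both ends. The tubes $T_2,T_4,\dots,T_{2m}$
contribute the $m$ letters, and $T_n\cup Z_{n+1}$ is a cap block. Hence
$G\cap Y$ is an embedded plat, whose entry row is the $y$-row in $\Delta$
and whose word is the required one.

Outside $Y$, the curves $G$ consist of one passage along each
$\alpha\in\A$. These converge smoothly to the disjoint embedded arcs
$\hat\alpha$. Therefore $G$ is a geodesic link. After a small isotopy of
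these passages, and the shrinking of $Y$, it becomes the link described in
Proposition~\ref{prop_outside}. So $G$ is isotopic to $L$. \qed

\subsection{Main Theorem (b)}

Let $L\subset N$ be oriented, and orient $G$ by means of the isotopy above.
Let $G_1$ be a component of $G$, and $L_1$ the corresponding component of
$L$. Adding an integer $t$ to one displacement of a cyclic itinerary adds
$t\mu$ to the class of its geodesic in $H_1(N)$. Along each strand the terms
$(-1)^jRr_{ij}$ cancel in pairs. Hence
\[
[G_1]=\kappa+(v_1+\dots+v_k)\mu ,
\]
where $\kappa\in H_1(N)$ is independent of $R$, and $v_1,\dots,v_k$ are the
displacements of the turns of $G_1$, read in the direction of travel. By
Proposition~\ref{prop_outside}, $k\ge2$.

Since $G_1$ and $L_1$ are homologous in $M$, we have $[L_1]=\kappa+t\mu$ for
some integer $t$. Lemma~\ref{lem_caps} allows the choice
\[
v_1=\dots=v_{k-1}=R,\qquad v_k=t-(k-1)R,
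\]
and the proof of (a) is unaffected. Then $[G_1]=[L_1]$. We do this for every
component. The length of $G$ tends to infinity with $R$, so we obtain
infinitely many geodesic links. \qed

\section{Concluding remarks}
\label{sec_conc}

We have determined the geodesic links of $N$ up to isotopy in any Dehn
filling. The finer part of Miller's problem, to describe them up to isotopy
in $N$ itself, is not settled here.

\subsection{Orbifolds}

Each of our links survives a small change of metric, so it also occurs in
compact hyperbolic orbifolds.

\begin{prop}
Let $K$ be a hyperbolic knot in a closed orientable 3-manifold $M$, and let
$L$ be a link in $M$. For all large $n$, the link $L$ is isotopic in $M$ to
a union of disjoint simple closed geodesics, missing $K$, in the hyperbolic
orbifold with cone angle $2\pi/n$ along $K$.
\end{prop}

\begin{proof}
By Thurston's hyperbolic Dehn surgery theorem \cite[\S5.8]{Th}, these
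orbifold metrics exist for large $n$ and may be chosen to converge smoothly
to the complete metric on compact subsets of $M-K$. Closed geodesics in
negative curvature are non-degenerate. So the geodesic link given by the
Main Theorem persists, moving by a small isotopy.
\end{proof}

\subsection{Depth in the cusp}

Our geodesics go further into the cusp as $L$ becomes more complicated. By
contrast, Ghrist's links all lie on one compact template \cite{Gh}. A
geodesic analogue would need control of many strands which stay
exponentially close together, and our estimates do not provide this.

\begin{question}
Is there a compact subset of $N$ which contains a geodesic representative of
every link in $M$?
\end{question}

\end{document}
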